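\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{exam}{Example}
\newtheorem{remark}{Remark}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{top}}

\title{The Exact Domain of von Neumann--Morgenstern Stability of the Exclusion Core in Object Allocation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider object allocation problems in which each object is owned by an arbitrary coalition. \citet{KCT} prove that under acyclic endowment structures the exclusion core is a von Neumann--Morgenstern stable set and can be reached from every allocation by a self-contained exclusion-blocking path. They leave open which endowment structures have these two properties at every preference profile. We answer this question, with no restriction on the numbers of agents, objects, or co-owners.

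First, the exclusion core is a stable set at every profile if and only if the endowment structure satisfies one of six explicit conditions. None of them is redundant, and all can be checked in polynomial time. Second, each of the six conditions also guarantees blocking paths to the exclusion core. Von Neumann--Morgenstern stability at every profile therefore implies the existence of such paths at every profile. The converse is false.
\end{abstract}

\section{Introduction}

Indivisible objects can be held in many ways. In the \textbf{housing markets} of \citet{SS}, every object has a single owner. In \textbf{house allocation with existing tenants} \citep{AS}, private and public objects coexist. \citet{BK} allow any coalition to own an object and treat ownership as the right to evict occupants. Their \textbf{exclusion core} is the set of allocations that no coalition can improve upon by using this right, directly or through the agents who depend on it.

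An allocation outside the exclusion core is blocked by definition, but the blocking allocation may be blocked in turn. This raises two questions. Is every allocation outside the exclusion core dominated by one inside it, so that the exclusion core is a \textbf{stable set} in the sense of \citet{vNM}? And can the exclusion core be reached by successive blockings, as stable matchings can in marriage markets \citep{RVV}?

The closest earlier work is \citet{KCT}, henceforth KCT. They answer both questions positively for \textbf{acyclic} endowment structures. These are the structures in which every object is private or public, and those in which all objects have the same owners. A related stability result, for economies with acyclic priorities, is Proposition~4 of \citet{BK}. KCT also give a structure, due to Jacob Coreno, for which both answers are negative (their Example~8). By computer enumeration they find a non-acyclic structure with three agents and two objects for which both answers are positive (their Example~9). Their Figure~2 depicts the set of structures with both properties at every profile and states that its boundary is not characterized.

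We determine this set. Theorem~\ref{thm:main} gives six conditions on the endowment structure, and shows that the exclusion core is a stable set at every profile exactly when one of them holds. Two of the conditions contain the acyclic structures. The other four yield new positive results. For instance, stability holds whenever only one object is non-public, and whenever every non-public object has exactly one non-owner. The result is in the spirit of \citet{Ergin}, who characterizes the priority structures under which a property holds at all preference profiles.

The same theorem shows that all six conditions guarantee blocking paths, so it describes the region in KCT's figure exactly. Paths alone exist on a strictly larger domain: it is enough that some agent is among the owners of every object (Proposition~\ref{prop:common}).

We use KCT's theorems for acyclic structures as stated in Section~\ref{sec:known}. Our other tools are top trading cycles \citep[who credit them to Gale]{SS} and the theorem of \citet{Hall}. The locked sets defined below are a variant of the self-enforcing groups of \citet{Zhang}.

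Section~\ref{sec:pre} sets up the model, Section~\ref{sec:main} states and explains the results, and Section~\ref{sec:conc} concludes. All proofs are in Appendices~\ref{app:pre}--\ref{app:suf}.

\section{Preliminaries}\label{sec:pre}

\subsection{Model}

There are a set $N$ of $n\geq1$ \textbf{agents} and a set $O$ of $m\geq1$ \textbf{real objects}. An \textbf{endowment structure} $\omega$ gives each $o\in O$ a nonempty set of \textbf{owners} $S^o\subseteq N$. A set of agents $X$ \textbf{owns} the objects in $\omega(X):=\{o\in O\mid S^o\subseteq X\}$. An object is \textbf{public} if $S^o=N$, \textbf{private} if $|S^o|=1<n$, and \textbf{co-owned} if $1<|S^o|<n$. Ownership is \textbf{mixed} if no object is co-owned.

Each agent $i$ has a strict preference over $O\cup\{\varnothing\}$, where $\varnothing$ is the \textbf{null object}. His most-preferred element is his \textbf{top}, $\tp_i$. He \textbf{accepts} the objects that he prefers to $\varnothing$. An \textbf{allocation} $\mu:N\to O\cup\{\varnothing\}$ gives each real object to at most one agent, its \textbf{occupant}. An object without an occupant is \textbf{vacant}. An allocation is \textbf{acceptable} if every occupant accepts his object. ``Efficient'' means Pareto efficient, and a \textbf{weak Pareto improvement} makes nobody worse off.

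\subsection{Exclusion-domination and blocking paths}

Fix an allocation $\mu$ and a set $S\subseteq N$. Starting from $S$, add one at a time any agent whose allotment at $\mu$ is owned by the set collected so far. The final set is the \textbf{closure} $\cl_\mu(S)$. We say that an added agent \textbf{enters} the closure \textbf{through} his allotment. All owners of that allotment are in the set before he enters. In particular, nobody enters through $\varnothing$ or through an object of which he is an owner.

\begin{defi}[\textbf{Exclusion core}]
A nonempty set $S$ \textbf{exclusion-blocks} $\mu$ via $\nu$ if every member of $S$ is better off at $\nu$, and every agent who is worse off at $\nu$ occupies at $\mu$ an object in $\omega(\cl_\mu(S))$. We then say that $\nu$ \textbf{dominates} $\mu$. The \textbf{exclusion core} $\EC(\omega)$, or $\EC$, is the set of undominated allocations at the given preference profile.
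\end{defi}

Suppose that $S$ exclusion-blocks $\mu$ via $\nu$. In the \textbf{post-blocking allocation}, the members of $S$ receive their $\nu$-allotments, other agents whose objects they take receive $\varnothing$, and everybody else keeps his $\mu$-allotment. Following KCT, the blocking is \textbf{self-contained} if $S$ also exclusion-blocks $\mu$ via the post-blocking allocation. We call the transition from $\mu$ to the post-blocking allocation of a self-contained blocking a \textbf{move}. A \textbf{path} is a finite, possibly empty, sequence of successive moves.

\begin{defi}[\textbf{Stable structures and the path property}]
An endowment structure is \textbf{vNM stable} if, at every preference profile, each allocation outside $\EC$ is dominated by an allocation in $\EC$. It has the \textbf{path property} if, at every profile, a path leads from each allocation to $\EC$.
\end{defi}

Since $\EC$ is always internally stable, a structure is vNM stable exactly when $\EC$ is a von Neumann--Morgenstern stable set at every profile.

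When $\nu$ is compared with $\mu$, the agents who are better off at $\nu$ are the \textbf{winners}, and those who are worse off are the \textbf{losers}. ``The closure'' then means the closure at $\mu$ of the set of winners. We write
\[
\nu\succeq\mu\quad\text{if every loser belongs to the closure.}
\]
This relation need not be transitive. A set $D$ of agents is \textbf{locked} at $\mu$ if each member has his top, and this top is $\varnothing$ or has an owner in $D$.

\begin{lemm}[\textbf{Basic properties}]\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\nu$ dominates $\mu$ if and only if $\nu\neq\mu$ and $\nu\succeq\mu$. Hence, $\omega$ is vNM stable if and only if, at every profile and for every $\mu$, some $\nu\in\EC$ satisfies $\nu\succeq\mu$.
\item If $\nu\succeq\mu$ and $\tau$ is a weak Pareto improvement of $\nu$, then $\tau\succeq\mu$. Allocations in $\EC$ are efficient, and hence acceptable.
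\item To establish vNM stability or the path property, it suffices to consider acceptable initial allocations $\mu$. Relative to such a $\mu$, every winner receives a real object, so there are at most $m$ winners.
\item If $D$ is locked at $\mu$ and $\nu\succeq\mu$, then no member of $D$ is in the closure, and $\nu$ agrees with $\mu$ on $D$.
\end{enumerate}
\end{lemm}

Some exclusion rights can never be used, because too many agents would have to take part.

\begin{defi}[\textbf{Objects out of reach}]
A set $Q\subseteq O$ is \textbf{out of reach} if every coalition $X\neq N$ that owns an object in $Q$ satisfies
\[
|X|>m+|\omega(X)\setminus Q|.
\]
\end{defi}

Any set of public objects is out of reach, and so is the empty set. Let $\omega^Q$ be the structure obtained from $\omega$ by making the objects in $Q$ public.

\begin{lemm}[\textbf{Making objects public}]\label{lem:public}
Every domination and every move under $\omega^Q$ is also one under $\omega$. If $Q$ is out of reach, then $\EC(\omega)=\EC(\omega^Q)$, so $\omega$ inherits vNM stability and the path property from $\omega^Q$.
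\end{lemm}

Lemmas~\ref{lem:basic} and~\ref{lem:public} are proved in Appendix~\ref{app:pre}.

\subsection{Known results}\label{sec:known}

We rely on three results of KCT. The first concerns their serial top trading cycles (STTC) algorithm for mixed ownership, started at an allocation $\mu$ with a priority order over agents. We need only its first step. There, each agent points to his top and each private object to its owner. Each public object points to its occupant at $\mu$ or, if it is vacant, to the agent with the highest priority. An agent whose top is $\varnothing$ forms a cycle by himself. Every agent on a cycle receives his top as his final allotment.

\begin{fact}[KCT, Proposition~1, Theorems~2--4, and the joint proof of Theorems~3 and~4]\label{fact:mixed}
Under mixed ownership, the STTC outcome $\nu$ belongs to $\EC$ and satisfies $\nu\succeq\mu$, and a path leads from $\mu$ to $\nu$.
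\end{fact}

\begin{fact}[KCT, Corollaries~3 and~4]\label{fact:uniform}
A structure in which all objects have the same owners is vNM stable and has the path property.
\end{fact}

\begin{fact}[KCT, Lemma~3, which they note holds for every structure]\label{fact:move}
If $\nu$ dominates $\mu$, then the set of all winners exclusion-blocks $\mu$ via $\nu$, and this blocking is self-contained.
\end{fact}

We call the move given by Fact~\ref{fact:move} the \textbf{move towards $\nu$}. If $\nu$ Pareto dominates $\mu$, this move ends at $\nu$.

\section{Main results}\label{sec:main}

\subsection{A characterization of von Neumann--Morgenstern stability}

A non-public object is \textbf{small} if it has at most $m$ owners, and \textbf{large} otherwise. Two distinct non-public objects $a$ and $b$ form a \textbf{close pair} if at least one of them is small and $|S^a\cup S^b|\leq m+1$.

\begin{theorem}[\textbf{The exact domain of von Neumann--Morgenstern stability}]\label{thm:main}
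For every endowment structure $\omega$, the following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\omega$ is vNM stable;
\item $\omega$ is vNM stable and has the path property;
\item $\omega$ satisfies at least one of the following conditions.
\begin{enumerate}[label=\textup{(C\arabic*)},nosep]
\item The set of co-owned objects is out of reach.
\item All objects have the same owners.
\item There is no close pair.
\item Every non-public object has exactly $n-1$ owners.
\item There is a two-agent set $A$ such that $O\setminus\omega(A)$ is out of reach and, in addition, at most one object $o$ has $S^o=A$, or $\omega(A)=O$, or $n\leq4$.
\item $n=3$, and some agent is an owner of every object.
\end{enumerate}
\end{enumerate}
\end{theorem}

Mixed ownership is a special case of (C1), so (C1) and (C2) contain all acyclic structures. KCT's Example~9 satisfies (C3), and their Example~8 satisfies none of the conditions.

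The list becomes simpler when objects are not scarce. If $m\geq n-1$, then any two non-public objects form a close pair, and a set is out of reach only if all its objects are public. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}[\textbf{Problems with enough objects}]\label{cor:many}
Let $n\geq5$ and $m\geq n-1$. Then $\omega$ is vNM stable if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\omega$ is acyclic;
\item exactly one object is non-public;
\item every non-public object has exactly one non-owner;
\item two agents together own all non-public objects, and either at most one object is co-owned or no object is public.
\end{enumerate}
\end{corollary}

\begin{exam}[\textbf{Stability is not monotone in the size of an owner group}]\label{ex:size}
Let $n\geq5$ and $O=\{a,b\}$. Object $b$ is private to agent~$1$, and $a$ is co-owned by agent~$1$ and some other agents. The structure is vNM stable by (C5) if $|S^a|=2$, and by (C1) if $|S^a|\geq4$.

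Now let $S^a=\{1,2,3\}$. Suppose that agents $1$ and $4$ accept only $a$, agents $2$ and $3$ accept only $b$, and the others accept nothing. Let $\mu$ give $a$ to agent~$4$ and leave $b$ vacant. Agents $2$ and $3$ cannot both gain, so agent~$4$ cannot be evicted. An efficient allocation that dominates $\mu$ therefore leaves $a$ with agent~$4$ and gives $b$ to one of them, say to agent~$2$. Agents $1$ and $3$ can then evict agent~$2$ from $b$. This brings agent~$2$ into the closure and lets them evict agent~$4$ from $a$. So no allocation in $\EC$ dominates the inefficient allocation $\mu$.\hfill$\diamond$
\end{exam}

Appendix~\ref{app:nec} proves that (i) implies (iii). It constructs a small number of profiles like the one in Example~\ref{ex:size}. These rule out all but four types of close pairs, and they show that the bound in the definition of ``out of reach'' is exact.

Appendix~\ref{app:suf} proves that (iii) implies (ii). Conditions (C1) and (C2) reduce to known results. Under (C3) and (C4), a blocking of an acceptable allocation has at most one loser, and we find a dominating core allocation by rerouting chains of improvements. Under (C5), Hall's theorem lets us either give one of the two owners his top, or show that the STTC outcome cannot be blocked. Condition (C6) is handled directly. Since (ii) trivially implies (i), this proves the theorem.

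\begin{remark}[\textbf{Independence and verification of the conditions}]
Each structure below has three objects and satisfies only the condition in its row.
\begin{center}
\begin{tabular}{ccl}
\hline
Condition & $n$ & Owner sets\\ \hline
(C1) & 3 & $\{1\},\ \{2\},\ \{3\}$\\
(C2) & 5 & $\{1,2,3\},\ \{1,2,3\},\ \{1,2,3\}$\\
(C3) & 5 & $\{1,2,3\},\ N,\ N$\\
(C4) & 3 & $\{1,2\},\ \{1,3\},\ \{2,3\}$\\
(C5) & 4 & $\{1\},\ \{2\},\ \{1,2\}$\\
(C6) & 3 & $\{1\},\ \{1,2\},\ \{1,3\}$\\ \hline
\end{tabular}
\end{center}
All conditions can be checked in polynomial time. For (C1), adding the owner of a private object to $X$ never increases $|X|-|\omega(X)\setminus Q|$, as long as $X\neq N$. So it suffices to test, for each co-owned $o$ and each $u\notin S^o$, the coalition formed by $S^o$ and all owners of private objects other than $u$. For (C5), it suffices to test the coalitions $S^o\cup A'\neq N$ with $o\notin\omega(A)$ and $A'\subseteq A$.\hfill$\diamond$
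\end{remark}

\subsection{Paths to the exclusion core}

By Theorem~\ref{thm:main}, every vNM stable structure has the path property. The next result, proved in Appendix~\ref{app:pre}, gives the path property for many further structures.

\begin{prop}[\textbf{A common owner}]\label{prop:common}
If some agent is an owner of every object, then there is no infinite sequence of successive moves. In particular, $\omega$ has the path property.
\end{prop}

The structure with $S^a=\{1,2,3\}$ in Example~\ref{ex:size} has a common owner and is not vNM stable. We obtain the following.

\begin{corollary}[\textbf{Stability is stronger than reachability}]
The vNM stable structures form a proper subclass of the structures with the path property.
\end{corollary}

KCT's Corollary~2 uses only the path property. It therefore extends to (C1)--(C6) and to all structures with a common owner: a Markov process that selects every available move with positive probability reaches the exclusion core with probability one.

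\section{Concluding remarks}\label{sec:conc}

We have characterized the endowment structures whose exclusion core is a stable set at every profile, and shown that all of them admit blocking paths to the exclusion core. With enough agents and objects, only three narrow families lie beyond the acyclic class (Corollary~\ref{cor:many}). With scarce objects, the domain also contains structures whose owner groups are too large, or overlap too little, to interfere with one another.

We do not characterize the path property on its own. It holds under (C1)--(C6) and under a common owner, and it fails in KCT's Example~8. Its exact domain remains open.

\appendix
\section{Proofs of Lemmas~\ref{lem:basic} and~\ref{lem:public} and of Proposition~\ref{prop:common}}\label{app:pre}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:basic}}]
(a) The closure is monotone, so any blocking coalition can be replaced by the set $W$ of all winners. A loser occupies an object in $\omega(\cl_\mu(W))$ exactly when he enters the closure. If $\nu\neq\mu$ and $\nu\succeq\mu$, then $W\neq\emptyset$, because $\cl_\mu(\emptyset)=\emptyset$.

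(b) Replacing $\nu$ by $\tau$ can only add winners and remove losers. A Pareto improvement has no losers, so it is a domination.

(c) Let $\mu^\circ$ arise from $\mu$ by replacing each unaccepted object with $\varnothing$. Then $\mu^\circ=\mu$, or $\mu^\circ$ is reached from $\mu$ by a move. Suppose that $\nu\succeq\mu^\circ$. Winners relative to $\mu^\circ$ are winners relative to $\mu$, and losers relative to $\mu$ are losers relative to $\mu^\circ$. Every occupant at $\mu^\circ$ has the same object at $\mu$. Hence, $\nu\succeq\mu$. The last assertion is immediate.

(d) No member of $D$ is a winner. The first member to enter would need an owner in $D$ to be in the closure already, so none enters. Hence, none is a loser.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:public}}]
Closures under $\omega^Q$ are contained in closures under $\omega$. This gives the first assertion and $\EC(\omega)\subseteq\EC(\omega^Q)$.

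Let $Q$ be out of reach and $\mu\in\EC(\omega^Q)$, so that $\mu$ is acceptable. Compare any allocation with $\mu$ under $\omega$, and suppose that some agent enters the closure through an object in $Q$. Let $X\neq N$ be the set collected just before this first happens. Then $X$ owns an object in $Q$. It consists of at most $m$ winners and at most $|\omega(X)\setminus Q|$ agents who have entered, a contradiction. So the closure is the same under both structures, and $\mu\in\EC(\omega)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:common}}]
The common owner never enters a closure, so he never loses in a move. If he does not gain, then nobody enters, and the move is a Pareto improvement. Thus he gains in only finitely many moves, and every run of other moves is finite. By Fact~\ref{fact:move}, a sequence of moves that cannot be extended ends in $\EC$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: necessity}\label{app:nec}

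We first prove four lemmas, each of which specifies a profile and an allocation $\mu$. A preference is written as the list of accepted objects, best first. Agents without a list accept nothing, and agents not mentioned in $\mu$ receive $\varnothing$. Symbols $q_1,q_2,\ldots$ denote distinct objects other than those already named.

In each proof we take any $\nu\in\EC$ with $\nu\succeq\mu$ and find an allocation that dominates $\nu$. By Lemma~\ref{lem:basic}(a), this contradiction shows that $\omega$ is not vNM stable. In describing the dominating allocation we name only the winners. Other agents keep their allotments unless these are taken, in which case they receive $\varnothing$.

We repeatedly use the following observation. Suppose that $r$ agents all accept $o_1,\ldots,o_r$ and rank them in this order, and that each has an allotment in $\{o_2,\ldots,o_r,\varnothing\}$. Order these agents by their allotments, best first. The $s$-th agent has $\varnothing$ or an object with index above $s$, so giving him $o_s$ makes all of them better off. We say that they \textbf{shift} to $o_1,\ldots,o_r$.

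\begin{lemm}[\textbf{Competing pairs}]\label{lem:pairs}
Let $a,b_1,\ldots,b_d$ be distinct objects, $d\geq1$. Let $X\neq N$ contain $S^a$ and be partitioned into a nonempty set $C$ and two-agent sets $D_1,\ldots,D_d$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $|C|+d\leq m$;
\item $S^{b_s}\subseteq C\cup D_1\cup\cdots\cup D_{s-1}$ for each $s$; and
\item $D_1\subseteq S^a$ or $|S^a|>m$.
\end{enumerate}
Then $\omega$ is not vNM stable.
\end{lemm}

\begin{proof}
Fix $u\notin X$. The preferences are
\[
u:\ a;\qquad i\in D_s:\ b_s;\qquad i\in C:\ a,q_1,\ldots,q_{|C|-1}.
\]
Let $\mu(u)=a$. The owners of $a$ have $\varnothing$ at $\mu$, and by (c) they cannot all be winners. So $u$ keeps $a$ at $\nu$. By efficiency, each $b_s$ is occupied at $\nu$ by a member of $D_s$.

Let $C$ shift to $a,q_1,\ldots,q_{|C|-1}$, and give each $b_s$ to the other member of $D_s$. By (b), the occupants of $b_1,\ldots,b_d$ enter the closure one after another. The closure then contains $X$, so $u$ enters as well. There are no other losers, so $\nu$ is dominated.
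\end{proof}

\begin{lemm}[\textbf{Nested owner sets}]\label{lem:nested}
If $S^b\subsetneq S^a\neq N$ and $3\leq|S^a|\leq m+1$, then $\omega$ is not vNM stable.
\end{lemm}

\begin{proof}
Write $A=S^a$ and $B=S^b$. If $|A\setminus B|\geq2$, apply Lemma~\ref{lem:pairs} with $X=A$, $d=1$, $b_1=b$, and $D_1\subseteq A\setminus B$.

Otherwise $A=B\cup\{x\}$ with $2\leq|B|\leq m$. Fix $y\notin A$. The preferences are
\[
x:\ b,a;\qquad y:\ a,b;\qquad i\in B:\ a,b,q_1,\ldots,q_{|B|-2}.
\]
Let $\mu(x)=a$ and $\mu(y)=b$. As an owner of $a$, agent $x$ does not lose, so he has $a$ or $b$ at $\nu$. The members of $B$ can all gain only by taking both $a$ and $b$. Hence, they do not all gain, and $y$ does not lose either. By efficiency, $\nu(x)=b$ and $\nu(y)=a$.

Let $B$ shift to $a,b,q_1,\ldots,q_{|B|-2}$. Then $x$ enters the closure through $b$, and $y$ enters through $a$. So $\nu$ is dominated.
\end{proof}

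\begin{lemm}[\textbf{Non-nested owner sets}]\label{lem:cross}
Suppose that neither of $A=S^a$ and $B=S^b$ contains the other, and that $|A\cup B|\leq m+1$. Then $\omega$ is not vNM stable in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $|A\setminus B|\geq2$;
\item $A\cap B\neq\emptyset$ and $A\cup B\neq N$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Put $s:=|A\cup B|-3$, so that $0\leq s\leq m-2$. Choose distinct $i,j\in A\setminus B$ and $y\in B\setminus A$.

If $s\geq1$, we also need a suitable third object $q_1$. Should some third object have all its owners in $A\cap B$, Lemma~\ref{lem:nested} applies to it and $a$. Otherwise, take any third object as $q_1$. We can then choose $j$ and $y$ so that $S^{q_1}$ contains $j$, or $y$, or an agent outside $A\cup B$.

Let $J:=(A\cup B)\setminus\{i,y\}$, so that $|J|=s+1$. The preferences are
\[
i:\ a,b;\qquad y:\ a,b,q_1,\ldots,q_s;\qquad h\in J:\ b,q_1,\ldots,q_s.
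\]
Let $\mu(y)=a$ and $\mu(i)=b$, and let $\mu(j)=q_1$ if $s\geq1$. Note that $y$ cannot be a winner at $\nu$, and that $i$ can enter the closure only after $y$.

\emph{Case 1: $y$ keeps $a$ at $\nu$.} Then $i$ is not a winner, and $y$ can enter only after $i$. So neither enters, and $i$ keeps $b$. Give $a$ to $i$ and let $J$ shift to $b,q_1,\ldots,q_s$. All members of $A$ gain and $y$ is the only loser, so $\nu$ is dominated.

\emph{Case 2: $y$ loses.} Then all members of $A$ are in the closure before $y$. Hence, $i$ is a winner and $\nu(i)=a$. Agent $j$ cannot enter before $y$: either he has $\varnothing$, or an owner of $q_1$ is $j$ himself, is $y$, or is an agent who has $\varnothing$ and accepts nothing. So $j$ is a winner and $\nu(j)=b$. Let the $s+1$ agents in $(J\setminus\{j\})\cup\{y\}$ shift to $b,q_1,\ldots,q_s$. They include all members of $B$, and $j$ is the only loser. So $\nu$ is dominated.

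(b) By (a) and symmetry, we may assume that $A=K\cup\{x\}$ and $B=K\cup\{y\}$, where $K:=A\cap B$. Put $s:=|K|-1\leq m-2$ and fix $u\notin A\cup B$. The preferences are
\[
u:\ a;\qquad y:\ a;\qquad x:\ b,q_1,\ldots,q_s;\qquad i\in K:\ a,b,q_1,\ldots,q_s.
\]
Let $\mu(u)=a$ and $\mu(x)=b$. Neither $u$ nor $x$ can be a winner.

If $x$ is not in the closure, then neither is $u$, and both keep their objects at $\nu$. Give $a$ to $y$ and let $K$ shift to $b,q_1,\ldots,q_s$. Then $x$ and $u$ enter in this order, so $\nu$ is dominated.

If $x$ is in the closure, then all members of $B$ are winners. Thus $\nu(y)=a$, the members of $K$ occupy all of $b,q_1,\ldots,q_s$, and $\nu(x)=\varnothing$. Move each member of $K$ one place up his list, and give $x$ the last object on that list. All members of $A$ gain and $y$ is the only loser, so $\nu$ is dominated.
\end{proof}

\begin{lemm}[\textbf{Equal owner sets}]\label{lem:equal}
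Let $a\neq b$ and $S^a=S^b=T$, where $2\leq|T|\leq\min\{m,n-2\}$ and $(|T|,n)\neq(2,4)$. If $\omega(T)\neq O$, then $\omega$ is not vNM stable.
\end{lemm}

\begin{proof}
Choose $p\notin\omega(T)$, an owner $t\in S^p\setminus T$, and an agent $u\notin T\cup\{t\}$. Choose $h\notin\{t,u\}$ so that $J:=T\setminus\{h\}$ has at least two members. For $|T|\geq3$, take $h\in T$. For $|T|=2$, we have $n\geq5$ and take $h\notin T$. In both cases $|J|+1\leq m$. The preferences are
\[
t:\ a,p;\qquad h:\ b,p,a;\qquad u:\ b;\qquad i\in J:\ p,a,q_1,\ldots,q_{|J|-2}.
\]
Let $\mu(t)=p$, $\mu(h)=a$, and $\mu(u)=b$. As an owner of $p$, agent $t$ has $a$ or $p$ at $\nu$. Hence, the members of $J$ do not all gain, and the closure does not contain $T$. So neither $h$ nor $u$ loses. By efficiency, $\nu(u)=b$, $\nu(t)=a$, and $\nu(h)=p$.

Give $b$ to $h$ and let $J$ shift to $p,a,q_1,\ldots,q_{|J|-2}$. All members of $T$ gain. The losers $t$ and $u$ occupy $a$ and $b$, so $\nu$ is dominated.
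\end{proof}

\begin{proof}[\textbf{Proof that (i) implies (iii)}]
Let $\omega$ be vNM stable. By Lemmas~\ref{lem:nested}--\ref{lem:equal}, every close pair has one of four types:
\begin{enumerate}[label=(T\arabic*),nosep]
\item both objects are private;
\item one object is private, and the other is co-owned by its owner and one further agent;
\item both objects have the same owner set $T$ with $2\leq|T|\leq m$, and $|T|=n-1$, or $(|T|,n)=(2,4)$, or $\omega(T)=O$;
\item the objects are co-owned and have different owner sets, each of size $n-1$.
\end{enumerate}

\paragraph{Case 1: some object is private.} A private object forms a close pair with every other small object. Hence, each small co-owned object has exactly two owners, and these include the owners of all private objects.

Suppose first that two small co-owned objects have different owner sets. These sets are $\{k,x\}$ and $\{k,y\}$, where $k$ owns all private objects. Since $m\geq3$, the two objects form a close pair, necessarily of type (T4). Thus $n=3$, all co-owned objects are small, and $k$ is an owner of every object. This is (C6).

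Otherwise, either there is no small co-owned object, or all small co-owned objects have the same two-agent owner set $A$. In the first situation, let $Q$ be the set of co-owned objects. In the second, let $Q:=O\setminus\omega(A)$. In both, every non-public object in $Q$ is large.

We claim that $Q$ is out of reach. If not, some $X\neq N$ owns a large object $a\in Q$ and satisfies $|X|\leq m+|\omega(X)\setminus Q|$. Put $d:=|X|-m$. Then
\[
1\leq d\leq|\omega(X)\setminus Q|\leq m-1.
\]
The set $\omega(X)\setminus Q$ contains a private object, because if it contains a co-owned object, then $X\supseteq A$. Choose distinct $b_1,\ldots,b_d$ in this set, with $b_1$ private. In both situations, $b_1,\ldots,b_s$ have at most $s$ owners in total, for each $s$.

List the members of $X$, starting with the owner of $b_1$, then the owners of $b_2$ not yet listed, and so on. Let $C$ consist of the first $m-d\geq1$ agents, and let $D_1,\ldots,D_d$ be the successive pairs that follow. The set $C\cup D_1\cup\cdots\cup D_{s-1}$ has at least $2s-1\geq s$ members, so it contains $S^{b_s}$. Lemma~\ref{lem:pairs} now gives a contradiction, proving the claim.

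In the first situation, the claim is (C1). In the second, if two objects have owner set $A$, they form a close pair of type (T3), so $n\leq4$ or $\omega(A)=O$. Hence, (C5) holds.

\paragraph{Case 2: no object is private.} If (C3) fails, take a close pair $a,b$. It has type (T3) or (T4).

If $|S^a|=n-1$, then $n\leq m+1$, because one of $a,b$ is small. So $a$ forms a close pair with every other non-public object. Each such pair has type (T3) or (T4), and (C4) follows.

Otherwise the pair has type (T3), with $\omega(T)=O$ or $(|T|,n)=(2,4)$. If $\omega(T)=O$, every other object forms a close pair with $a$. As $|T|<n-1$, that pair has type (T3), and (C2) follows. If $\omega(T)\neq O$, then $|T|=2$, $n=4$, and $m\geq3$. Every other non-public object again forms a close pair with $a$, and so has owner set $T$. Hence, (C5) holds with $A=T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: sufficiency}\label{app:suf}

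Under (C1), both properties follow from Lemma~\ref{lem:public} and Fact~\ref{fact:mixed}. Under (C2), they are Fact~\ref{fact:uniform}. For the other conditions, fix a profile and an acceptable allocation $\mu$. We must find $\nu\in\EC$ with $\nu\succeq\mu$, and a path from $\mu$ to $\EC$.

\subsection{Single evictions}

For a non-public object $a$, an \textbf{$a$-eviction} from an allocation is an allocation at which all owners of $a$ are winners and the occupant of $a$ is the only loser.

\emph{Under (C3) or (C4), a domination of an acceptable allocation is a Pareto improvement or an $a$-eviction for some small object $a$.} Indeed, suppose that there is a loser, and let $u$ be the first agent to enter the closure, through $a$. All owners of $a$ are winners, so $a$ is small. Under (C4), everybody except $u$ is a winner. Under (C3), suppose that a second agent enters, through $b$. Then $S^a\cup S^b$ consists of winners and possibly $u$, so $a,b$ is a close pair. This is impossible.

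Let $\sigma$ be an $a$-eviction from an efficient allocation $\nu$. By efficiency, each winner receives an object occupied at $\nu$, and the winners form no trading cycle. So they can be listed as a \textbf{chain} $i_1,\ldots,i_r$ with
\begin{equation}\label{eq:chain}
\sigma(i_s)=\nu(i_{s+1})\quad(1\leq s\leq r),\qquad\text{where }\nu(i_{r+1})=a.
\end{equation}
In particular, \emph{all but at most one of the owners of $a$ have real objects at $\nu$}.

Under (C3) or (C4), the path property follows from vNM stability. First move to an efficient allocation. If it is not in $\EC$, take $\nu\in\EC$ dominating it and move towards $\nu$. By \eqref{eq:chain}, the only loser is displaced and receives $\varnothing$, while all other agents have their $\nu$-allotments. So $\nu$ is a weak Pareto improvement of the result, and at most one more move reaches it.

\subsection{Condition (C3)}

\begin{lemm}[\textbf{Rerouting}]\label{lem:reroute}
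Let $a$ be non-public, let $A=S^a$, and let $u$ be the occupant of $a$ at $\mu$, if there is one. Let $\nu$ be efficient, with no agent other than $u$ worse off than at $\mu$. If there is an $a$-eviction from $\nu$, then some allocation $\tau$ has one of the following properties.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Compared with $\nu$, no member of $A$ loses and at least one gains. Every agent who is worse off at $\tau$ than at $\nu$ has his $\mu$-allotment.
\item Compared with $\nu$, all members of $A$ gain. No agent other than $u$ is worse off at $\tau$ than at $\mu$.
\end{enumerate}
Moreover, let $D$ be a set of agents who have their tops at $\nu$. Suppose that $\nu(D)=\mu(D)\subseteq O$, or that $D=\{z\}$, where $\nu(z)\neq a$ is a real object that is vacant at $\mu$. Then in \textup{(1)} we can require that $\tau$ agree with $\nu$ on $D$.
\end{lemm}

\begin{proof}
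Take the chain \eqref{eq:chain}, and let $i_p$ be its last member of $A$. Put $t_1:=i_{r+1}$. As long as $t_s\notin A$ and $\mu(t_s)$ is a real object other than $a$ that is occupied at $\nu$, let $t_{s+1}$ be its occupant at $\nu$. The agents $t_s$ are distinct, because $\mu$ and $\nu$ are allocations and $\mu(t_s)\neq a=\nu(t_1)$ at each step. So the sequence ends, at some $t_\ell$.

Draw \emph{forward} arcs $i_s\to i_{s+1}$ and \emph{backward} arcs $t_s\to t_{s+1}$. An agent who takes the $\nu$-allotment at the head of his forward arc gains relative to $\nu$. An agent who does so along his backward arc recovers his $\mu$-allotment. No backward arc leaves a member of $A$.

Suppose that some $t_s$ is among $i_1,\ldots,i_p$. Then $i_p$ lies on a closed walk, and hence on a simple cycle. Trading along this cycle gives an allocation with property (1).

It remains to check in this case that the cycle avoids $D$. Members of $D$ have their tops, so none is among $i_1,\ldots,i_r$. If $D=\{z\}$ as in the statement, then $z$ is none of the $t_s$, because $\nu(t_s)$ is $a$ or is occupied at $\mu$. If $\nu(D)=\mu(D)$, then $t_s\in D$ if and only if $t_{s+1}\in D$. Since one of the $t_s$ is outside $D$, all of them are.

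Suppose now that no $t_s$ is among $i_1,\ldots,i_p$. Then $t_\ell\notin A$, so $\mu(t_\ell)$ is $a$, is $\varnothing$, or is vacant at $\nu$. Let $q>p$ be the least index such that $i_q=t_s$ for some $s$. Modify $\nu$ as follows. Agents $i_1,\ldots,i_{q-1}$ follow their forward arcs, and agents $t_s,\ldots,t_{\ell-1}$ follow their backward arcs. Agent $t_\ell$ receives $\mu(t_\ell)$ if it is vacant at $\nu$, and $\varnothing$ otherwise. The result is an allocation with property (2).
\end{proof}

Let $\mathcal D$ be a nonempty set of allocations that is closed under Pareto improvements. By an \textbf{$A$-best} member of $\mathcal D$ we mean one that maximizes the sum of the utilities of the agents in $A$ and, subject to this, the sum of all utilities. Here we use any fixed utility representation. An $A$-best member is efficient.

\begin{proof}[\textbf{Proof of vNM stability under (C3)}]\leavevmode

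\paragraph{Case 1.} Suppose that, for some non-public object $a$, there is an allocation at which all members of $A:=S^a$ gain relative to $\mu$ and nobody except possibly the occupant of $a$ loses. Let $\mathcal D$ be the set of these allocations, and let $\nu$ be $A$-best in $\mathcal D$. Then $\nu\succeq\mu$.

There is no $a$-eviction from $\nu$, since either outcome of Lemma~\ref{lem:reroute} would belong to $\mathcal D$ and be better for $A$. Suppose that there is a $b$-eviction with $b\neq a$. At $\nu$, all members of $A$ and all but at most one member of $S^b$ have real objects. Then $a$ is small and $|S^a\cup S^b|\leq m+1$, contrary to (C3). Hence, $\nu\in\EC$.

\paragraph{Case 2.} Suppose that there is no such object. If every top is $\varnothing$, then $\mu\in\EC$. Otherwise, let every agent with a real top point to it, and let every occupied object point to its occupant at $\mu$. Let every vacant object point to an agent with a real top, choosing one of its owners whenever possible. This graph has a cycle. Giving the agents on it their tops is a weak Pareto improvement of $\mu$. Let $\nu_0$ be an efficient weak Pareto improvement of the result.

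If $\nu_0\in\EC$, we are done. Otherwise there is an $a$-eviction from $\nu_0$, for a small object $a$. All members of $A:=S^a$ have real tops, and none of them is on the cycle. If the cycle contains no vacant object, let $D$ be its set of agents. If it contains one, let $D:=\{z\}$, where $z$ is the agent on the cycle who points to it. That object is not $a$, since a vacant $a$ would point to a member of $A$.

Let $\mathcal D$ consist of the weak Pareto improvements of $\mu$ at which the members of $D$ have their tops and no member of $A$ is worse off than at $\nu_0$. Let $\nu$ be $A$-best in $\mathcal D$. There is no $a$-eviction from $\nu$. Indeed, outcome (1) of Lemma~\ref{lem:reroute} would contradict the choice of $\nu$, and outcome (2) would put us in Case~1.

Suppose that there is a $b$-eviction from $\nu$ with $b\neq a$. Then $D$ is disjoint from $S^a\cup S^b$, and its members have real objects. So at most $m-1$ members of $S^a\cup S^b$ have real objects at $\nu$. At most one member of $S^b$ has $\varnothing$ at $\nu$. The same holds for $S^a$, because it holds at $\nu_0$. Thus $|S^a\cup S^b|\leq m+1$, contrary to (C3). Hence, $\nu\in\EC$, and clearly $\nu\succeq\mu$.
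\end{proof}

\subsection{Condition (C4)}

\begin{proof}[\textbf{Proof of vNM stability under (C4)}]
We may assume that $n\geq2$. Call an allocation \emph{settled} if two agents have their tops or a single agent is locked. An eviction makes $n-1$ agents winners and the remaining agent a loser. So an efficient settled allocation is in $\EC$. Pareto improvements of settled allocations are settled. By Lemma~\ref{lem:basic}(b), we may therefore assume that
\begin{equation}\label{eq:unsettled}
\text{no settled allocation }\tau\text{ satisfies }\tau\succeq\mu.
\end{equation}
In particular, every top is a real object.

Let each agent point to his top and each occupied object to its occupant at $\mu$. Consider cycles, and paths that run from an agent to a vacant object. The agents on any disjoint collection of these can be given their tops without harming anybody. By \eqref{eq:unsettled}, each such cycle or path contains just one agent, he is not an owner of his top, and no two of them are disjoint.

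Suppose that some $\tp_i$ is vacant. The pointers from another agent $j$ lead to a cycle or to a vacant object, so the preceding restrictions force $\tp_j=\tp_i$. This object would have two non-owners, contrary to (C4). Hence, no top is vacant, and all pointers lead to a single cycle. It consists of an agent $y$ and the object $a=\mu(y)=\tp_y$, with $S^a=N\setminus\{y\}$. Some agent other than $y$ also has top $a$.

If no allocation makes all members of $S^a$ better off than at $\mu$, take an efficient weak Pareto improvement of $\mu$. Agent $y$ has his top there, so any eviction would make all members of $S^a$ better off. This allocation is therefore in $\EC$, and we are done.

Otherwise, let $\sigma$ be $S^a$-best among the allocations at which all members of $S^a$ gain. We derive a contradiction. We have $\sigma\succeq\mu$. Some $j\neq y$ occupies $a$ at $\sigma$, since otherwise $a$ could be given to a member of $S^a$ whose top it is. By \eqref{eq:unsettled}, $\tp_j\neq a$.

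Draw an arc from each object occupied at $\mu$ to every object that its occupant prefers to it. No arc leaves $a$. Let $Y$ consist of $a$ and all objects reachable from $\tp_j$, including $\tp_j$ itself. If $Y$ contained $\mu(j)$ or a vacant object, trading along a simple path to it would be a Pareto improvement of $\mu$ at which both $j$ and $y$ have their tops. This contradicts \eqref{eq:unsettled}. So $Y\setminus\{a\}=\mu(H)$ for a set $H$ of agents that contains neither $j$ nor $y$.

Every member of $H$ gains at $\sigma$, and so receives an object in $Y\setminus\{a\}$. Thus $\sigma(H)=\mu(H)$. The agents in $H\cup\{j\}$ occupy $Y$ at $\sigma$, and their tops lie in $Y$. One of them has his top at $\sigma$, for otherwise they could trade along a cycle, and $\sigma$ is efficient. This agent is not $j$, so he belongs to $H$. Give the members of $H$ their $\sigma$-allotments and everybody else his $\mu$-allotment. This is a settled Pareto improvement of $\mu$, contradicting \eqref{eq:unsettled}.
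\end{proof}

\subsection{Condition (C5)}

By Lemma~\ref{lem:public}, we may assume that all objects outside $\omega(A)$ are public. Write $A=\{k,x\}$. Agents outside $A$ are \textbf{outsiders}, and objects with owner set $A$ are \textbf{joint}. At least one of the following holds:
\begin{center}
(E1) at most one object is joint;\quad (E2) no object is public;\quad (E3) $n\leq4$.
\end{center}

\begin{proof}[\textbf{Proof of both properties under (C5)}]
We use induction on $n$. For $n=2$, Fact~\ref{fact:mixed} applies, and there is nothing to prove if no real object is left. Let $n\geq3$.

Let $\omega_0$ be the mixed-ownership structure obtained by making the joint objects public. The words ``public'' and ``locked'' continue to refer to $\omega$. If a member of $A$ belongs to a locked set, then nobody can enter a closure through a joint object. Together with Lemma~\ref{lem:basic}(d) and Fact~\ref{fact:mixed}, this gives:
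\begin{itemize}
\item[($*$)] Suppose that a member of $A$ belongs to a set locked at $\sigma$. Then $\sigma\in\EC(\omega_0)$ implies $\sigma\in\EC(\omega)$. Moreover, a path leads from $\sigma$ to $\EC(\omega)$.
\end{itemize}

\paragraph{Step 1: removing outsiders.} A \textbf{tenant} is an outsider who occupies a public object at $\mu$. Suppose that an outsider has top $\varnothing$, or that there is a cycle of tenants, possibly of length one, in which each tenant's top is occupied by the next. Give these agents their tops. This is a weak Pareto improvement, after which they are locked.

Remove them and their objects. The smaller problem still has two agents or satisfies one of (E1)--(E3). The removed agents are owners only of public objects, so they play no role in any closure. Hence, dominations, moves, and exclusion core allocations of the smaller problem extend to the original one by giving the removed agents their tops. The induction hypothesis then yields both properties. From now on, assume that no such removal is possible.

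\paragraph{Step 2: the STTC outcome.} Run the STTC algorithm for $\omega_0$ from $\mu$, with $k$ having the highest priority. Let $\nu_0$ be its outcome and $G$ its first-step graph. By Fact~\ref{fact:mixed} and Lemma~\ref{lem:public}, $\nu_0\succeq\mu$ and a path leads from $\mu$ to $\nu_0$. So we are done whenever $\nu_0\in\EC(\omega)$.

If a cycle of $G$ contains a member of $A$, then its agents form a locked set at $\nu_0$, and $\nu_0\in\EC(\omega)$ by ($*$). Assume that no cycle of $G$ contains a member of $A$. All tops are then real.

The \textbf{route} of $i\in A$ is the following sequence of objects. It starts at $\tp_i$, passes from each object occupied by a tenant to that tenant's top, and ends at the first object $r_i$ not occupied by a tenant. By Step~1, the route is finite. Either $r_i$ is a joint object occupied by an outsider, or it points in $G$ to a member of $A$. The latter cannot hold for both members of $A$, since $G$ would then have a cycle meeting $A$.

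Suppose that it holds for exactly one of them, say $k$; the argument for $x$ is the same. Then $r_k$ points to $x$. The two routes are disjoint, because they have different ends. Give $k$, $x$, and the tenants on both routes their tops, and give $\varnothing$ to the displaced agents. Call the result $\sigma$.

Agent $x$ gains at $\sigma$. Agent $k$ gains too, unless $\mu(k)=r_k$, in which case $r_k$ is private to $x$. So the closure contains $A$. All losers occupy non-public objects, and hence $\sigma\succeq\mu$. The move towards $\sigma$ ends at $\sigma$. There, $k$, $x$, and the tenants on the routes form a locked set, so no evictions are possible any more. Any efficient weak Pareto improvement of $\sigma$ thus belongs to $\EC(\omega)$, and both properties follow.

From now on, assume that $r_k$ and $r_x$ are joint objects occupied by outsiders.

\paragraph{Step 3: Hall's condition.} For $Y\subseteq O$, let $T(Y)$ be the set of tenants $t$ such that $Y$ contains every object that $t$ weakly prefers to $\mu(t)$. Put $f(Y):=|Y|-|T(Y)|$. This is the number of objects in $Y$ not occupied at $\mu$ by members of $T(Y)$. We record four facts.
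\begin{enumerate}[label=(H\arabic*),nosep]
\item If $Y\neq\emptyset$, then $f(Y)\geq1$. Otherwise the members of $T(Y)$ would contain a cycle as in Step~1.
\item If $f(Y)=1$ and $\tp_i\in Y$ for some $i\in A$, then all objects in $Y\setminus\{r_i\}$ are public. Indeed, the route of $i$ stays in $Y$ until it meets the one object of $Y$ not occupied by a member of $T(Y)$. That object is public or equals $r_i$.
\item Let $\emptyset\neq Z\subseteq O$. Suppose that no allocation gives $\tp_k$ to $k$ and an object of $Z$ to $x$ without making a tenant worse off than at $\mu$. Then $f(Y)=1$ for some $Y\supseteq Z\cup\{\tp_k\}$. Indeed, Hall's theorem gives a set of agents, among the tenants, $k$, and $x$, whose admissible objects form a set $Y$ of smaller size. By (H1), this set of agents contains both $k$ and $x$, and $f(Y)=1$. The same holds with $k$ and $x$ interchanged.
\item $f(Y\cup Y')+f(Y\cap Y')\leq f(Y)+f(Y')$. This holds because $T(Y\cup Y')\supseteq T(Y)\cup T(Y')$ and $T(Y\cap Y')=T(Y)\cap T(Y')$.
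\end{enumerate}

\paragraph{Step 4: giving an owner his top.} Consider the allocations at which $k$ has his top and no tenant is worse off than at $\mu$. The route of $k$ provides one. Among them, choose one that is best for $x$ and efficient, and call it $\nu^k$. Since $\tp_k$ is public or joint, $\{k\}$ is locked at $\nu^k$.

We claim that $\nu^k\in\EC(\omega)$. Suppose that $\sigma$ dominates it. Then $x$ is a winner, since otherwise nobody enters the closure and $\sigma$ is a Pareto improvement. By the choice of $\nu^k$, (H3) applies with $Z=\{\sigma(x)\}$ and yields a set $Y$. At $\nu^k$, the $|Y|$ agents in $T(Y)\cup\{k\}$ occupy all of $Y$. By (H2), their objects are public or joint. As $k$ is locked, none of them loses at $\sigma$. So they still occupy all of $Y$ at $\sigma$, contradicting $\sigma(x)\in Y$.

Agent $k$ is better off at $\nu^k$ than at $\mu$. Suppose that $x$ is better off too, or that $\mu(x)$ is private to $k$. Then the closure contains $A$, and with it all occupants of non-public objects. No tenant loses, and $\nu^k$ is acceptable, so $\nu^k\succeq\mu$. The move towards $\nu^k$ locks $k$, and ($*$) provides a path to $\EC(\omega)$. We are then done. The same applies to the allocation $\nu^x$ defined symmetrically.

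\paragraph{Step 5: the remaining case.} We may now assume that neither member of $A$ occupies at $\mu$ a private object of the other, that $x$ does not gain at $\nu^k$, and that $k$ does not gain at $\nu^x$. We show that $\nu_0\in\EC(\omega)$.

For $i\in A$, let $Z_i$ be the set of objects that $i$ prefers to $\mu(i)$. By (H3), there are sets $Y_1\supseteq Z_x\cup\{\tp_k\}$ and $Y_2\supseteq Z_k\cup\{\tp_x\}$ with $f(Y_1)=f(Y_2)=1$. Both contain $\tp_k$. By (H1) and (H4), $Y:=Y_1\cup Y_2$ satisfies $f(Y)=1$. By (H2), all objects in $Y$ other than the joint object $r_k$ are public.

Since $\nu_0\succeq\mu$ holds under $\omega_0$, no tenant and no member of $A$ loses at $\nu_0$. As $Y\supseteq Z_k\cup Z_x$ contains no private object, neither member of $A$ occupies at $\nu_0$ a private object of the other.

Suppose that $\sigma$ dominates $\nu_0$ under $\omega$. It does not do so under $\omega_0$, so somebody enters the closure through a joint object. Thus $k$ and $x$ are in the closure. Neither can enter it, so both are winners, and $\sigma(k),\sigma(x)\in Y$. Since $|Y|=|T(Y)|+1$, some $t\in T(Y)$ has $\sigma(t)\notin Y$. This tenant loses relative to $\nu_0$, so $\nu_0(t)$ is a non-public object of $Y$. That is, $\nu_0(t)=r_k$. All other members of $T(Y)$ have public objects at $\nu_0$, and therefore have objects in $Y$ at $\sigma$.

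Under (E2) there are no tenants, a contradiction. So assume (E1) or (E3), and let $h$ be the outsider who occupies $r_k$ at $\mu$. He is not a tenant. Take a cycle of $G$, and let $C$ be its set of agents. It avoids $A$, so it contains no private or vacant object, and $\nu_0(C)=\mu(C)$. By Step~1, $C$ does not consist of tenants only, so it contains an outsider who occupies a joint object. This outsider is $h$: under (E1), $r_k$ is the only joint object, and under (E3), $t$ and $h$ are the only outsiders.

The members of $C$ thus occupy $|C\cap T(Y)|+1$ objects of $Y$ at $\mu$, and hence also at $\nu_0$. So some $h'\in C\setminus T(Y)$ has $\nu_0(h')\in Y$. This object is his top. It is public, because $r_k$ goes to $t$. Hence, $h'$ keeps it at $\sigma$. Now $k$, $x$, $h'$, and the members of $T(Y)\setminus\{t\}$ are $|Y|+1$ distinct agents with objects in $Y$ at $\sigma$, a contradiction.
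\end{proof}

\subsection{Condition (C6)}

\begin{proof}[\textbf{Proof of both properties under (C6)}]
The path property follows from Proposition~\ref{prop:common}. Let $k$ be an owner of every object. Among the allocations $\nu\succeq\mu$, choose one that is best for $k$ and efficient. Suppose that $\sigma$ dominates $\nu$. Then $k$ is a winner, since otherwise $\sigma$ would be a Pareto improvement. Put $o:=\sigma(k)$. By the choice of $\nu$, agent $k$ prefers $o$ to $\mu(k)$, and
\begin{equation}\label{eq:no}
\text{no allocation }\tau\succeq\mu\text{ gives }o\text{ to }k.
\end{equation}
So $o$ is not private to $k$, and it is occupied at $\mu$ by another agent, $x$. Let $y$ be the third agent and $p:=\mu(y)$. Call an object \emph{free} if at $\mu$ it is vacant or occupied by $k$. By \eqref{eq:no}, $x$ prefers no free object to $o$. Hence, $\tp_x\in\{o,p\}$.

We show that one of two things happens: $\nu$ agrees with $\mu$ on $\{x,y\}$, or $o$ is occupied at $\nu$ by a member of a locked set. The first implies $\sigma\succeq\mu$, contradicting \eqref{eq:no}. The second contradicts $\sigma(k)=o$, by Lemma~\ref{lem:basic}(d).

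\emph{Case 1: $\tp_x=o$.} If $x\in S^o$, then $x$ is locked at $\mu$, and hence at $\nu$. Otherwise $S^o=\{k,y\}$. By \eqref{eq:no}, $p$ is not private to $k$ and $y$ prefers no free object to $p$, for in either event $k$ could evict $x$. So $y$ can gain only by receiving $o$. If he gains at $\nu$, he is locked with $o$. If he does not, then $k$ is the only possible winner at $\nu$. Neither $o$ nor $p$ is private to $k$, so nobody enters, and $x$ and $y$ keep their allotments.

\emph{Case 2: $\tp_x=p$.} Then $p$ is real, and it is the only object that $x$ prefers to $o$. Consider giving $o$ to $k$ and $p$ to $x$. By \eqref{eq:no}, $y$ can neither be evicted nor be moved to a better free object. So $y\in S^p$, and $y$ can gain only by receiving $o$. In particular, $y$ does not lose at $\nu$.

If $\nu(y)=p$, then $x$ is not a winner and $y$ is not in the closure. As $o$ is not private to $k$, agent $x$ keeps $o$. Otherwise $\nu(y)=o=\tp_y$. If $y\in S^o$, then $y$ is locked. If not, then $S^o=\{k,x\}$, so $x$ does not lose and $\nu(x)=p$. In that case $\{x,y\}$ is locked at $\nu$.

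Hence, $\nu\in\EC$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1999)]{AS}
Abdulkadiro\u{g}lu, A., and T.~S\"onmez (1999). House allocation with existing tenants. \emph{Journal of Economic Theory} 88, 233--260.

\bibitem[Balbuzanov and Kotowski(2019)]{BK}
Balbuzanov, I., and M.~H. Kotowski (2019). Endowments, exclusion, and exchange. \emph{Econometrica} 87, 1663--1692.

\bibitem[Ergin(2002)]{Ergin}
Ergin, H.~I. (2002). Efficient resource allocation on the basis of priorities. \emph{Econometrica} 70, 2489--2497.

\bibitem[Hall(1935)]{Hall}
Hall, P. (1935). On representatives of subsets. \emph{Journal of the London Mathematical Society} 10, 26--30.

\bibitem[Klaus, Chen, and Tri\^eu(2026)]{KCT}
Klaus, B., Y.~Chen, and A.~Tri\^eu (2026). Serial top trading cycles and the exclusion core in mixed-ownership object allocation problems. arXiv:2610.04015, version of November 30, 2026.

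\bibitem[Roth and Vande Vate(1990)]{RVV}
Roth, A.~E., and J.~H. Vande Vate (1990). Random paths to stability in two-sided matching. \emph{Econometrica} 58, 1475--1480.

\bibitem[Shapley and Scarf(1974)]{SS}
Shapley, L., and H.~Scarf (1974). On cores and indivisibility. \emph{Journal of Mathematical Economics} 1, 23--37.

\bibitem[von Neumann and Morgenstern(1944)]{vNM}
von Neumann, J., and O.~Morgenstern (1944). \emph{Theory of Games and Economic Behavior}. Princeton University Press.

\bibitem[Zhang(2021)]{Zhang}
Zhang, J. (2021). Cores in discrete exchange economies with complex endowments. arXiv:2005.09351.

\end{thebibliography}
\end{document}
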